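\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiterX{\braket}[2]{\langle}{\rangle}{#1\,\delimsize\vert\,\mathopen{}#2}
\newcommand*{\A}{\mathcal A}
\newcommand*{\B}{\mathcal B}
\newcommand*{\E}{\mathcal E}
\newcommand*{\F}{\mathcal F}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\V}{\mathcal V}
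\newcommand*{\Lt}{\mathcal L}
\newcommand*{\FU}{\mathsf A}
\newcommand*{\Sect}{\mathfrak S}
\newcommand*{\Cc}{\mathrm{C_c}}
\newcommand*{\Co}{\mathrm C_0}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\C}{\mathbb C}
\newcommand*{\dd}{\,\mathrm d}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\Star}{$^*$\nobreakdash-\hspace{0pt}}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[A universal property over non-Hausdorff groupoids]{A universal property for Fell bundles over non-Hausdorff groupoids, with automatic continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a universal property for the full section $\Cst$-algebra of any Fell bundle over a locally compact groupoid with a Haar system and a Hausdorff unit space. The arrow space need not be Hausdorff, and the bundle need not be saturated or separable. We also show that the usual continuity hypothesis in disintegration theorems is redundant: every \Star representation of the convolution algebra, even a densely defined one, is bounded by the $I$-norm. We deduce that hereditary Fell subbundles give hereditary $\Cst$-subalgebras. In the separable case, we obtain Renault's Disintegration Theorem with a quasi-invariant measure and invariant exceptional sets.
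\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a locally compact groupoid with a Haar system and let $\A$ be a Fell bundle over $G$. Buss, Holkar and Meyer \cite{BHM2} describe the representations of $\Cst(G,\A)$ on Hilbert modules by a universal property, building on their treatment of the trivial bundle in \cite{BHM1}. They need neither saturation nor separability, but two restrictions remain. First, $G$ must be Hausdorff, which excludes many holonomy groupoids and groupoids of germs. Secondly, a representation of the convolution algebra is only disintegrated if it is known to be continuous in the inductive limit topology. Here we remove both restrictions (Theorem~\ref{the:main}). In particular, $\Cst(G,\A)$ is the enveloping $\Cst$-algebra of the convolution algebra as an abstract \Star algebra.

Renault's Disintegration Theorem \cite{Ren87} covers non-Hausdorff groupoids acting on bundles of $\Cst$-algebras; see also \cite{MW1}. Muhly and Williams \cite{MW2} treat saturated Fell bundles over Hausdorff groupoids. These results assume both separability and continuity. The lack of a theorem for Fell bundles over non-Hausdorff groupoids is pointed out in \cite{BM}, and this case is left to future work in \cite{BHM2}.

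More is known for \'etale groupoids, where a section supported in a bisection is bounded in every representation by its supremum norm. Holkar and Hossain \cite{HH} use this to define the section algebras of Fell bundles over them. The automatic $I$-norm bound for \'etale groupoid algebras is due to Clark and Zimmerman \cite{CZ} in the second countable case and to Bardadyn, Kwa\'sniewski and McKee \cite{BKM} in general; Neshveyev \cite{Nesh} gives another proof. Huang \cite{Huang} treats twisted actions of discrete groups. The estimate on bisections has no analogue for a general Haar system. We know of no earlier proof of automatic continuity even for general locally compact groups.

Sections \ref{sec:fields} and~\ref{sec:Fell} set up sections and convolution without the Hausdorff assumption. Section~\ref{sec:rep} defines representations of $\A$ and states the main theorem. The single unitary of \cite{BHM2} is replaced by one unitary for each member of a Hausdorff open cover of $G$.

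Section~\ref{sec:automatic} proves automatic continuity. It uses infinitely nested squares, a device from the theory of positive functionals on complete metrisable algebras (see \cites{} \cite{NW,Dixon}). That theory does not apply directly because supports grow under convolution. We localise a hypothetical discontinuity at one unit and make the supports shrink fast enough.

Sections \ref{sec:integrate} and~\ref{sec:disintegrate} integrate and disintegrate representations. The local formula for the integrated form and the change of variables that produces the unitaries come from \cite{BHM1,BHM2}. The new ingredients are an estimate that glues the local integrated forms and a direct proof that the cocycle condition is equivalent to multiplicativity.

Section~\ref{sec:hereditary} shows that a hereditary Fell subbundle induces an embedding of full section $\Cst$-algebras, as expected in \cite[Section~7.3]{BHM2}. This is known for Fell ideals over Hausdorff groupoids \cite{BHM2}, and for hereditary subbundles over discrete groups \cite[Theorem~21.13]{Exel} and locally compact groups \cite[Theorem~4.3]{AF}.

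Section~\ref{sec:Renault} treats separable Hilbert spaces. If zero fibres are allowed, then the measure in the disintegration may be taken quasi-invariant, and all exceptional sets may be taken invariant, whether or not $\A$ is saturated. We also settle the question about invariant exceptional sets at the end of \cite[Section~9]{BHM2}.

\section{Fields of Banach spaces over non-Hausdorff spaces}
\label{sec:fields}

We call a space $Y$ \emph{locally compact} if each point has a compact Hausdorff neighbourhood. A \emph{chart} is a Hausdorff open subset. A \emph{field} over $Y$ is a bundle $\B\to Y$ that restricts to an upper semicontinuous field of Banach spaces over each chart (see \cite{MW1,BHM2}). Every element of $\B$ is a value of a continuous section over a chart. A \emph{subfield} is a family of closed subspaces that are densely spanned by the values of local continuous sections of the family. It is again a field.

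For a chart $V$, we extend the sections in $\Cc(V,\B)$ by zero to $Y$; their supports are always taken in $V$. Let $\Sect(Y,\B)$ be the linear span of all the spaces $\Cc(V,\B)$. It is equal to $\Cc(Y,\B)$ if $Y$ is Hausdorff. For $f\in\Sect(Y,\B)$, the function $\abs f(y)\defeq\norm{f(y)}$ is Borel.

A subset of $\Sect(Y,\B)$ is \emph{bounded} if it lies in a finite sum of sets of the form
\[
\{f\in\Cc(V,\B): \operatorname{supp} f\subseteq K,\ \norm f_\infty\le C\},
\]
with a chart $V$ and a compact subset $K\subseteq V$. Partitions of unity show that any cover by charts gives the same space $\Sect(Y,\B)$ and the same bounded subsets. A linear or sesquilinear map is \emph{bounded} if it preserves bounded subsets. For a linear map into a normed space, this means continuity in the inductive limit topology on each $\Cc(V,\B)$. We write $f_n\to f$ if $f_n-f\in\varepsilon_nB$ for a bounded subset $B$ and scalars $\varepsilon_n\to0$. A subspace is \emph{dense} if every section is such a limit of its elements.

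\begin{lemma}
\label{lem:dense}
Let $V_1$, $V_2$ and $X$ be locally compact Hausdorff spaces with continuous maps $V_i\to X$, and let $\B$ be a field over $W\defeq V_1\times_XV_2$. Let $M\subseteq\Cc(W,\B)$ be a subspace whose values are dense in each fibre. If $M$ is stable under multiplication by $\psi_1\otimes\psi_2$ for $\psi_i\in\Cc(V_i)$, then $M$ is dense.
\end{lemma}

We may take $V_2$ and $X$ to be a point. So any fibrewise dense $\Cc(W)$-submodule is dense, for any locally compact Hausdorff space $W$.

\begin{proof}
Let $\Phi\in\Cc(W,\B)$ be supported in $O_1\times_XO_2$ with relatively compact open subsets $O_i\subseteq V_i$. Upper semicontinuity and a partition of unity approximate $\Phi$ uniformly by finite sums $\sum\chi_jm_j$ with $m_j\in M$ and $\chi_j\in\Cc(O_1\times_XO_2)$. By the Stone--Weierstra\ss{} Theorem, each $\chi_j$ is a uniform limit of sums of functions $\psi_1\otimes\psi_2$ with $\psi_i\in\Cc(O_i)$. All these approximants are supported in one compact set.
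\end{proof}

Let $X$ be locally compact and Hausdorff, and let $Y\to X$ be a continuous map with Hausdorff fibres. A family of Radon measures $m_x$ on these fibres is \emph{continuous} if $x\mapsto\int\psi\dd m_x$ is continuous for all $\psi\in\Sect(Y,\C)$.

\begin{lemma}
\label{lem:integral}
Let $m$ be such a family, let $p\colon Z\to X$ be a continuous map from a locally compact space, and let $\B$ be a field over $Z$. Then
\[
m(\Phi)(z)\defeq\int\Phi(y,z)\dd m_{p(z)}(y)
\]
defines a bounded linear map $\Sect(Y\times_XZ,\pr_2^*\B)\to\Sect(Z,\B)$. If $W$ and $V$ are charts with $\pr_2(W)\subseteq V$, then it maps $\Cc(W,\pr_2^*\B)$ into $\Cc(V,\B)$.
\end{lemma}

\begin{proof}
By a partition of unity, it suffices to treat $W=V'\times_XV$ for a chart $V'$ of $Y$. If $\Phi$ is supported in a compact set $K'\times_XK$, then $m(\Phi)$ vanishes outside $K$ and $\norm{m(\Phi)}_\infty\le\norm\Phi_\infty\sup_xm_x(K')$. The section $m(\Phi)$ is continuous on $V$ if $\Phi=\psi\otimes b$ with $\psi\in\Cc(V')$ and $b\in\Cc(V,\B)$. Now use Lemma~\ref{lem:dense}.
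\end{proof}

\section{Fell bundles over groupoids}
\label{sec:Fell}

From now on, $G$ is a locally compact groupoid whose unit space $X\defeq G^0$ is locally compact and Hausdorff. The fibres $G^x=r^{-1}(x)$ and $G_x=s^{-1}(x)$ are then closed and Hausdorff. We fix a Haar system $\alpha$, that is, a continuous, left invariant family of measures $\alpha^x$ with support $G^x$. Let $\tilde\alpha_x$ be the image of $\alpha^x$ under inversion.

We write composable pairs as $(g,h)\in G^2$ and put $k=gh$. The coordinates $(g,k)$ identify $G^2$ with $G\times_{r,r}G$. Let $d_0,d_1,d_2$ map $(g,h)$ to $h,k,g$, and let $v_0,v_1,v_2$ map it to $r(g),s(g),s(h)$. Integration along $d_j$ is defined by
\begin{gather*}
\lambda_0\Phi(h)\defeq\int\Phi(g,h)\dd\tilde\alpha_{r(h)}(g),\qquad
\lambda_1\Phi(k)\defeq\int\Phi(g,g^{-1}k)\dd\alpha^{r(k)}(g),\\
\lambda_2\Phi(g)\defeq\int\Phi(g,h)\dd\alpha^{s(g)}(h).
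\end{gather*}
Lemma~\ref{lem:integral} applies to each of these maps. Invariance and Fubini's Theorem on the Hausdorff fibres of $v_j$ give continuous families of measures $\mu_j$ along $v_j$ with
\begin{equation}
\label{eq:mu}
\mu_0=\alpha\circ\lambda_1=\alpha\circ\lambda_2,\qquad
\mu_1=\alpha\circ\lambda_0=\tilde\alpha\circ\lambda_2,\qquad
\mu_2=\tilde\alpha\circ\lambda_0=\tilde\alpha\circ\lambda_1.
\end{equation}

\begin{definition}
A \emph{Fell bundle} over $G$ is a field $\A$ with a continuous, bilinear, associative multiplication $\A_g\times\A_h\to\A_{gh}$ and a continuous, conjugate-linear, anti-multiplicative involution $\A_g\to\A_{g^{-1}}$. We require $\norm{ab}\le\norm a\norm b$, $\norm{a^*a}=\norm a^2$, and $a^*a\ge0$ in the $\Cst$-algebra $\A_{s(g)}$ for $a\in\A_g$.
\end{definition}

Let $\FU\defeq\A|_X$ and $A\defeq\Co(X,\FU)$. Products of subspaces mean closed linear spans. Each $\A_g$ is a Hilbert bimodule, so $\A_g\A_g^*\A_g=\A_g$. This implies $\A_g\A_h=\A_g\A_g^*\A_{gh}$. The ideals $\A_g\A_g^*$ form a subfield $\A\A^*$ of $r^*\FU$. We write $f^\dagger$ for the pointwise adjoint of a section.

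The space $\Sect\defeq\Sect(G,\A)$ is a \Star algebra for
\[
(f_1*f_2)(k)\defeq\int f_1(g)f_2(g^{-1}k)\dd\alpha^{r(k)}(g),\qquad f^*(g)\defeq f(g^{-1})^*.
\]
Indeed, if $f_i\in\Cc(V_i,\A)$, then $(g,h)\mapsto f_1(g)f_2(h)$ is continuous and compactly supported on the chart $V_1\times_{s,r}V_2$, and $f_1*f_2$ is its image under $\lambda_1$. Elements of $\Sect$ restrict to continuous, compactly supported sections on each fibre $G^x$ or $G_x$. So the algebraic identities follow as in the Hausdorff case. We shall often use
\begin{equation}
\label{eq:star}
(f_1^**f_2)(h)=\int f_1(g)^*f_2(gh)\dd\tilde\alpha_{r(h)}(g).
\end{equation}
The $I$-norm is $\norm f_I\defeq\max\{\norm{\alpha(\abs f)}_\infty,\norm{\tilde\alpha(\abs f)}_\infty\}$.

\begin{definition}
The \emph{full section $\Cst$-algebra} $\Cst(G,\A)$ is the Hausdorff completion of $\Sect$ in the largest $\Cst$-seminorm that is dominated by the $I$-norm.
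\end{definition}

\begin{remark}
The assumption that $X$ be Hausdorff is needed to get an algebra. If $G=X$ is the line with two origins $0_1$ and $0_2$, then all $f\in\Sect(G,\C)$ satisfy $f(0_1)+f(0_2)=\lim_{t\to0}f(t)$. Pointwise products do not preserve this relation.
\end{remark}

Let $V$ be a chart. As in \cite[Section~5]{BHM2}, any $f\in\Cc(V,\A)$ factors as
\begin{equation}
\label{eq:factor}
f=a^\dagger c,\qquad a\in\Cc(V,\A\A^*),\quad c\in\Cc(V,\A),\quad \abs a^2=\abs c^2=\abs f.
\end{equation}
Namely, take $a=(ff^\dagger)^{1/4}$ and $c=\lim{}(ff^\dagger+1/n)^{-1/4}f$. The same formulas factor compactly supported sections of a field of $\Cst$-algebras.

\section{Representations of Fell bundles on Hilbert modules}
\label{sec:rep}

Let $D$ be a $\Cst$-algebra, $\F$ a Hilbert $D$-module, and $\varphi\colon A\to\Bound(\F)$ a nondegenerate \Star homomorphism. Let $\E$ be a field of Hilbert modules over a chart $W$, and let $m$ be a continuous family of measures along a map $p$ on $W$. As in \cite[Section~2]{BHM2}, $\Lt^2(W,\E,p,m)$ denotes the completion of $\Cc(W,\E)$ for the inner product $m(\zeta_1^\dagger\zeta_2)$. For a chart $V\subseteq G$, let
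\[
\F_s(V)\defeq\Lt^2(V,\A,s,\tilde\alpha)\otimes_\varphi\F,\qquad
\F_r(V)\defeq\Lt^2(V,\A\A^*,r,\alpha)\otimes_\varphi\F.
\]
The algebra $\Co(V,\A\A^*)$ acts on both by pointwise multiplication. If $V'\subseteq V$ is open, then $\F_s(V')$ is the closed submodule $\Co(V',\A\A^*)\F_s(V)$, and similarly for $\F_r$. So a unitary $\F_s(V)\to\F_r(V)$ that intertwines these actions restricts to a unitary $\F_s(V')\to\F_r(V')$.

We use the fields over $G^2$ introduced in \cite{BHM2}, with the fibres
\begin{gather*}
\E_0=\A_g\A_g^*\A_k\A_k^*,\qquad
\E_1=\E_0\A_g=\A_g\A_h\A_h^*,\\
\E_2=\E_0\A_k=\E_1\A_h=\A_g\A_h=\A_g\A_g^*\A_k.
\end{gather*}
For charts $V_0,V_1,V_2$ of $G$, the set $W\defeq\bigcap_jd_j^{-1}(V_j)$ is a chart of $G^2$. Put
\[
\F_j(W)\defeq\Lt^2(W,\E_j,v_j,\mu_j)\otimes_\varphi\F.
\]
Let $\{j,m,n\}=\{0,1,2\}$ with $m>n$. Then $P_j\defeq\Lt^2(W,\E_n,d_j,\lambda_j)$ is a Hilbert $\Co(V_j,\A\A^*)$-module. The pointwise product $\theta\otimes f\mapsto\theta\cdot d_j^*(f)$, where $d_j^*(f)\defeq f\circ d_j$, induces unitaries
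\begin{equation}
\label{eq:compose}
P_j\otimes\F_s(V_j)\cong\F_m(W),\qquad P_j\otimes\F_r(V_j)\cong\F_n(W).
\end{equation}
They preserve inner products by \eqref{eq:mu} and have dense range by Lemma~\ref{lem:dense}. So an intertwining unitary $U_{V_j}\colon\F_s(V_j)\to\F_r(V_j)$ gives a unitary
\[
d_j^*(U_{V_j})\defeq1\otimes U_{V_j}\colon\F_m(W)\to\F_n(W).
\]

Fix a cover $\V$ of $G$ by charts.

\begin{definition}
\label{def:rep}
A \emph{representation} $(\varphi,U)$ of $(G,\A,\alpha)$ on $\F$ consists of a nondegenerate \Star homomorphism $\varphi\colon A\to\Bound(\F)$ and unitaries $U_V\colon\F_s(V)\to\F_r(V)$ for $V\in\V$ that intertwine the actions of $\Co(V,\A\A^*)$, such that
\begin{enumerate}
\item\label{en:overlap} $U_V$ and $U_{V'}$ have the same restriction to $\F_s(V\cap V')$ for all $V,V'\in\V$;
\item\label{en:cocycle} $d_2^*(U_{V_2})\,d_0^*(U_{V_0})=d_1^*(U_{V_1})$ for all $V_0,V_1,V_2\in\V$.
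\end{enumerate}
\end{definition}

For Hausdorff $G$ and $\V=\{G\}$, this is the definition in \cite[Section~4]{BHM2}. The next definition is the one in \cite[Section~6]{BHM2} with the continuity condition deleted.

\begin{definition}
\label{def:pre}
A \emph{pre-representation} of $\Sect$ on $\F$ consists of a vector space $\F_0$, a linear map $\iota\colon\F_0\to\F$ with dense image, and a bilinear map $\Sect\times\F_0\to\F$, $(f,\xi)\mapsto L(f)\xi$, whose values span a dense subspace, such that
\[
\braket{L(f_1)\xi}{L(f_2)\eta}=\braket{\iota\xi}{L(f_1^**f_2)\eta}
\qquad\text{for all }f_1,f_2\in\Sect,\ \xi,\eta\in\F_0.
\]
\end{definition}

We write $T_\zeta$ for any creation operator $\xi\mapsto\zeta\otimes\xi$. It is adjointable, and $T_\zeta^*T_{\zeta'}$ is the action of $\braket\zeta{\zeta'}$.

\begin{theorem}
\label{the:main}
Let $G$ be a locally compact groupoid with a Haar system $\alpha$ and a Hausdorff unit space. Let $\A$ be a Fell bundle over $G$ and let $\F$ be a Hilbert module over a $\Cst$-algebra $D$.
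\begin{enumerate}
\item\label{en:int} For any representation $(\varphi,U)$ on $\F$, there is a unique linear map $L\colon\Sect\to\Bound(\F)$, its \emph{integrated form}, with
\begin{equation}
\label{eq:L}
L(a^\dagger c)=T_a^*U_VT_c\qquad\text{for }V\in\V,\ a\in\Cc(V,\A\A^*),\ c\in\Cc(V,\A).
\end{equation}
It is a nondegenerate \Star homomorphism with $\norm{L(f)}\le\norm f_I$.
\item\label{en:dis} For any pre-representation $(\F_0,\iota,L)$ on $\F$, there is a unique representation whose integrated form $L'$ satisfies $L'(f)\iota\xi=L(f)\xi$ for all $f\in\Sect$, $\xi\in\F_0$.
\item\label{en:bij} This gives bijections between representations of $(G,\A,\alpha)$ on $\F$, arbitrary nondegenerate \Star homomorphisms $\Sect\to\Bound(\F)$, and nondegenerate representations of $\Cst(G,\A)$ on $\F$. They preserve isometric intertwiners and commute with tensoring by $\Cst$-correspondences from $D$ to other $\Cst$-algebras. This characterises $\Cst(G,\A)$ up to canonical isomorphism.
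\end{enumerate}
\end{theorem}

In particular, the choice of $\V$ is immaterial. The proof occupies the next three sections.

\section{Automatic continuity}
\label{sec:automatic}

\begin{theorem}
\label{the:automatic}
Let $(\F_0,\iota,L)$ be a pre-representation and $\xi\in\F_0$. Then the linear map $\Sect\to\F$, $f\mapsto L(f)\xi$, is bounded.
\end{theorem}

\begin{proof}
We may assume $\norm{\iota\xi}\le1$. Put $q(f)\defeq\norm{L(f)\xi}$ and $\omega(f)\defeq\braket{\iota\xi}{L(f)\xi}\in D$. Then
\begin{equation}
\label{eq:omega}
\omega(f^**f)\ge0,\qquad \norm{\omega(f)}^2\le q(f)^2=\norm{\omega(f^**f)}.
\end{equation}
It suffices to show that each $g_0\in G$ lies in a chart $O$ such that $q$ is dominated by a multiple of the supremum norm on $\Cc(O,\A)$. Assume that this fails for $g_0$.

Choose a chart $N_0$ around $s(g_0)$ and a compact neighbourhood $K\subseteq N_0$ of $s(g_0)$. The map $(g,k)\mapsto g^{-1}k$ is continuous. So there are open neighbourhoods $N_n\subseteq K$ of $s(g_0)$ and charts $O_n$ around $g_0$ with
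\[
N_{n+1}^{-1}N_{n+1}\subseteq N_n,\qquad O_n^{-1}O_n\subseteq N_n\qquad\text{for all }n\ge1.
\]
We may take each $O_n$ inside a compact subset of a chart. Let $B_n$ be the uniform closure of $\Cc(N_n,\A)$. Its elements are continuous sections on $N_0$ with support in $K$. Thus $B_n$ is a Banach space contained in $\Sect$.

Let $M\defeq\sup_x\tilde\alpha_x(K)$ and $\delta\defeq1/(4M)$. If $y,z\in\Cc(N_{n+1},\A)$, then $y^**z\in\Cc(N_n,\A)$ by Lemma~\ref{lem:integral}. Equation~\eqref{eq:star} and a uniform approximation now give
\[
y^**z\in B_n,\qquad \norm{y^**z}_\infty\le M\norm y_\infty\norm z_\infty\qquad\text{for all }y,z\in B_{n+1}.
\]

By assumption, there are sections $f_n\in\Cc(O_n,\A)$ with $q(f_n)^2=2$ and arbitrarily small supremum norm. We choose them so that $b_n\defeq f_n^**f_n\in B_n$ satisfies $\norm{b_n}_\infty\le\delta/2$. Equip the product of the closed $\delta$-balls in $B_1,B_2,\dotsc$ with the supremum metric. The map
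\[
(y_n)_n\mapsto(b_n+y_{n+1}^**y_{n+1})_n
\]
preserves this complete metric space because $\delta/2+M\delta^2\le\delta$. It has Lipschitz constant at most $2M\delta=1/2$. So it has a fixed point. That is, there are $y_n\in\Sect$ with
\[
y_n=f_n^**f_n+y_{n+1}^**y_{n+1}\qquad\text{for all }n\ge1.
\]
Let $t_n\defeq\norm{\omega(y_n)}$. By \eqref{eq:omega}, $\omega(y_n)$ is a sum of two positive elements of $D$, one of norm $2$ and one of norm at least $t_{n+1}^2$. Hence $t_n\ge2$ and $t_n\ge t_{n+1}^2$ for all $n$. Then $t_1\ge2^{2^n}$ for all $n$, which is absurd.
\end{proof}

\section{Integration of representations}
\label{sec:integrate}

In this section, $(\varphi,U)$ is as in Definition~\ref{def:rep}, except that we do not yet assume Condition~\ref{en:cocycle}.

\begin{lemma}
For $V\in\V$, the formula $L_V(a^\dagger c)\defeq T_a^*U_VT_c$ defines a linear map on $\Cc(V,\A)$. The maps $L_V$ and $L_{V'}$ agree on $\Cc(V\cap V',\A)$.
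\end{lemma}

\begin{proof}
Let $(e_i)$ be an approximate unit of $\Co(V,\A\A^*)$ with compact supports. Then $T_{ae_i}\to T_a$ in norm. Since $U_V$ commutes with multiplication by $a^\dagger$,
\[
T_a^*U_VT_c=\lim T_{e_i}^*\,a^\dagger\,U_VT_c=\lim T_{e_i}^*U_VT_{a^\dagger c}.
\]
This depends only on $a^\dagger c$, and linearly so. The factors in \eqref{eq:factor} exist and have the same support as $f$. So the last claim follows from Condition~\ref{en:overlap}.
\end{proof}

Sections on different charts may cancel, and the pieces of a section may have much larger $I$-norms than their sum. The next proposition deals with both problems.

\begin{proposition}
\label{pro:glue}
Let $f=\sum_{i=1}^nf_i$ with $f_i\in\Cc(V_i,\A)$, $V_i\in\V$. Then $\norm{\sum_iL_{V_i}(f_i)}\le\norm f_I$. Hence the maps $L_V$ combine to a linear map $L\colon\Sect\to\Bound(\F)$ with $\norm{L(f)}\le\norm f_I$.
\end{proposition}

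\begin{proof}
Put $T\defeq\sum_iL_{V_i}(f_i)$. Fix $\xi,\eta\in\F$ and a state $\rho$ of $D$. Extend $\varphi$ to the multiplier algebra of $A$, which receives $\Co(X)$. Let $\nu_\xi$ be the Radon measure on $X$ defined by $\psi\mapsto\rho\braket\xi{\varphi(\psi)\xi}$, and define $\nu_\eta$ similarly. Let $m_r\defeq\nu_\xi\circ\alpha$ and $m_s\defeq\nu_\eta\circ\tilde\alpha$ be the iterated integrals. We only apply them to finite sums of bounded Borel functions with compact support in a chart. On each chart, they are given by Radon measures.

Let $V\in\V$ and factor $u\in\Cc(V,\A)$ as $a^\dagger c$ as in \eqref{eq:factor}. If $\psi\in\Cc(V)$ satisfies $\psi\ge\abs u$, then $\braket aa\le\alpha(\psi)$ and $\braket cc\le\tilde\alpha(\psi)$ as multipliers of $A$. The function $\abs u$ is upper semicontinuous, so it is the infimum of such $\psi$. The Cauchy--Schwarz inequality therefore gives
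\begin{equation}
\label{eq:local}
\abs{\rho\braket\xi{L_V(u)\eta}}=\abs{\rho\braket{T_a\xi}{U_VT_c\eta}}\le m_r(\abs u)^{1/2}\,m_s(\abs u)^{1/2}.
\end{equation}

Now we redistribute the pieces of $f$. Let $K_i\subseteq V_i$ be the support of $f_i$ and let $B_j\defeq V_j\setminus\bigcup_{l<j}V_l$. Given $\varepsilon>0$, choose compact sets $C_{ij}\subseteq K_i\cap B_j$ such that $R_i\defeq K_i\setminus\bigcup_jC_{ij}$ has measure less than $\varepsilon$ for both $m_r$ and $m_s$. For fixed $i$, the sets $(V_i\cap V_j)\setminus\bigcup_{l\ne j}C_{il}$ are open in the Hausdorff space $V_i$ and cover $K_i$. A subordinate partition of unity gives $\psi_{ij}\in\Cc(V_i\cap V_j)$ with $\psi_{ij}\ge0$, $\sum_j\psi_{ij}=1$ on $K_i$, and $\psi_{ij}=1$ on $C_{ij}$. Let
\[
u_j\defeq\sum_i\psi_{ij}f_i\in\Cc(V_j,\A).
\]
Then $T=\sum_jL_{V_j}(u_j)$ by the previous lemma. In the formula $u_j-1_{B_j}f=\sum_i(\psi_{ij}-1_{B_j})f_i$, the $i$th summand vanishes outside $R_i$. Hence
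\[
\sum_j\abs{u_j}\le\abs f+2\sum_i\norm{f_i}_\infty1_{R_i}.
\]
Sum \eqref{eq:local} over the $u_j$, use the Cauchy--Schwarz inequality for this sum, and let $\varepsilon\to0$. This gives
\[
\abs{\rho\braket\xi{T\eta}}\le m_r(\abs f)^{1/2}\,m_s(\abs f)^{1/2}\le\norm f_I\norm\xi\norm\eta.
\]
Taking $\xi=T\eta$ and the supremum over $\rho$ proves $\norm T\le\norm f_I$. The case $f=0$ shows that $L$ is well defined.
\end{proof}

\begin{lemma}
\label{lem:full}
The inner products of the modules $\Lt^2(V,\A\A^*,r,\alpha)$ for $V\in\V$ span a dense subspace of $A$. So do those of the modules $\Lt^2(V,\A,s,\tilde\alpha)$. The span of $L(\Sect)\F$ is dense in $\F$.
\end{lemma}

\begin{proof}
Let $x\in X\cap V$ and $b\in\FU_x$. Choose $a\in\Cc(V,\A\A^*)$ with $a(x)=b$. The function $a^\dagger a$ is norm continuous on $G^x$, and $\alpha^x$ has full support. So $\braket{\psi a}{\psi a}(x)$ approximates $b^*b$ if $\psi\in\Cc(V)$ is supported near $x$ and $\int\abs\psi^2\dd\alpha^x=1$. Thus the ideal spanned by the inner products is dense in each fibre, and hence in $A$. The second family is treated in the same way. Since $U_V$ is surjective, the closed span of the vectors $T_a^*U_VT_c\xi$ contains $T_a^*\F_r(V)$, which contains $\varphi(\braket a{a'})\F$ for all $a'$. This proves the last claim.
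\end{proof}

\begin{proposition}
\label{pro:cocycle}
Condition~\ref{en:cocycle} in Definition~\textup{\ref{def:rep}} holds if and only if
\begin{equation}
\label{eq:mult}
L(f_2)^*L(f_1)=L(f_2^**f_1)\qquad\text{for all }f_1,f_2\in\Sect.
\end{equation}
\end{proposition}

\begin{proof}
Fix $V_1,V_2\in\V$. The coordinates $(g,k)$ identify $W'\defeq d_1^{-1}(V_1)\cap d_2^{-1}(V_2)$ with $V_2\times_{r,r}V_1$. For $\kappa\in\Cc(W',\E_0)$, written in these coordinates, consider the integral operator that maps $b\in\Cc(V_1,\A\A^*)$ to
\[
g\mapsto\int\kappa(g,k)b(k)\dd\alpha^{r(g)}(k).
\]
Factor $\kappa=\theta_2^\dagger\theta_1$ as in \eqref{eq:factor}. The isomorphisms \eqref{eq:compose} for $j=1,2$ make sense over $W'$, and they give creation operators $T_{\theta_j}\colon\F_r(V_j)\to\F_0(W')$. Our integral operator induces $K_\kappa\defeq T_{\theta_2}^*T_{\theta_1}$. So $\kappa\mapsto K_\kappa$ is a bounded linear map into $\Bound(\F_r(V_1),\F_r(V_2))$. We shall compare both conditions with the equation
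\begin{equation}
\label{eq:kernel}
T_{c_2}^*U_{V_2}^*K_\kappa U_{V_1}T_{c_1}=L\Bigl(\lambda_0\bigl(d_2^*(c_2)^\dagger\,\kappa\,d_1^*(c_1)\bigr)\Bigr)
\qquad\text{for all }c_j\in\Cc(V_j,\A).
\end{equation}

Let $V_0\in\V$ and $W\defeq W'\cap d_0^{-1}(V_0)$. We claim that
\begin{equation}
\label{eq:d0}
T_{\zeta_1}^*d_0^*(U_{V_0})T_{\zeta_2}=L\bigl(\lambda_0(\zeta_1^\dagger\zeta_2)\bigr)\qquad\text{for }\zeta_j\in\Cc(W,\E_j).
\end{equation}
Both sides are bounded and sesquilinear. By Lemma~\ref{lem:dense}, we may take $\zeta_1=\theta\,d_0^*(a)$ and $\zeta_2=\theta'\,d_0^*(c)$ with $\theta,\theta'\in\Cc(W,\E_1)$, $a\in\Cc(V_0,\A\A^*)$ and $c\in\Cc(V_0,\A)$. Then the left hand side is $T_a^*\braket\theta{\theta'}U_{V_0}T_c=L(a^\dagger\lambda_0(\theta^\dagger\theta')c)$, which proves \eqref{eq:d0}.

Now take $\zeta_1=\theta_2\,d_2^*(c_2)$ and $\zeta_2=\theta_1\,d_1^*(c_1)$ with $\theta_1,\theta_2\in\Cc(W,\E_0)$, and put $\kappa\defeq\theta_2^\dagger\theta_1$. Such sections span dense subspaces. The right hand side of \eqref{eq:kernel} is $T_{\zeta_1}^*d_0^*(U_{V_0})T_{\zeta_2}$ by \eqref{eq:d0}. The left hand side is $T_{\zeta_1}^*d_2^*(U_{V_2})^*d_1^*(U_{V_1})T_{\zeta_2}$ because $d_j^*(U_{V_j})T_{\theta_j}=T_{\theta_j}U_{V_j}$. Therefore, Condition~\ref{en:cocycle} for $(V_0,V_1,V_2)$ is equivalent to \eqref{eq:kernel} for all $\kappa\in\Cc(W,\E_0)$. By a partition of unity, it holds for all $V_0$ if and only if \eqref{eq:kernel} holds for all $\kappa\in\Cc(W',\E_0)$.

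Both sides of \eqref{eq:kernel} are bounded and linear in $\kappa$. By Lemma~\ref{lem:dense}, it suffices to test the kernels $\kappa(g,k)=a_2(g)a_1(k)^*$ with $a_j\in\Cc(V_j,\A\A^*)$. For these, $K_\kappa=T_{a_2}T_{a_1}^*$. By \eqref{eq:star}, \eqref{eq:kernel} then becomes \eqref{eq:mult} for $f_j=a_j^\dagger c_j$. Every element of $\Cc(V_j,\A)$ has this form.
\end{proof}

Assume \eqref{eq:mult}. For $f_1,f_2,f_3\in\Sect$, we get
\[
L(f_3)^*L(f_2)^*L(f_1)=L(f_3^**f_2^**f_1)=L(f_2*f_3)^*L(f_1).
\]
So $L$ is multiplicative by Lemma~\ref{lem:full}. Then $L(f_2)^*L(f_1)=L(f_2^*)L(f_1)$, so $L$ also preserves adjoints. This proves Theorem~\ref{the:main}.\ref{en:int}.

\section{Disintegration of representations}
\label{sec:disintegrate}

Let $(\F_0,\iota,L)$ be a pre-representation. The unitisation of $A$ acts on $\Sect$ by $(bf)(g)\defeq b(r(g))f(g)$, and $(bf_1)^**f_2=f_1^**(b^*f_2)$. We want to define
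\[
\varphi(b)\sum L(f_i)\xi_i\defeq\sum L(bf_i)\xi_i.
\]
Let $b'\defeq(\norm b^2-b^*b)^{1/2}$. The inner squares of $\sum L(bf_i)\xi_i$ and $\sum L(b'f_i)\xi_i$ add up to $\norm b^2$ times that of $\sum L(f_i)\xi_i$. So $\varphi(b)$ is well defined and bounded, and we get a \Star homomorphism $\varphi\colon A\to\Bound(\F)$. If $(e_i)$ is an approximate unit in $A$ and $f\in\Cc(V,\A)$, then $e_if$ converges uniformly to $f$, with supports inside that of $f$. By Theorem~\ref{the:automatic}, $\varphi(e_i)L(f)\xi\to L(f)\xi$. So $\varphi$ is nondegenerate.

Let $V$ be a chart of $G$ and let $Y\defeq d_2^{-1}(V)\subseteq G^2$. For $\Phi,\Psi\in\Sect(Y,d_1^*\A)$, put
\begin{equation}
\label{eq:form}
\braket\Phi\Psi(l)\defeq\int\Phi(g,h)^*\Psi(g,hl)\dd\mu_{2,r(l)}(g,h)\in\A_l.
\end{equation}
This is a bounded sesquilinear map into $\Sect$. To see this, we may assume that $\Phi$ and $\Psi$ live on charts $V\times_{s,r}V'$ and $V\times_{s,r}V''$. Since $V$ and $X$ are Hausdorff, the integrand is continuous and compactly supported on the chart
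\[
\{(g,h,l): g\in V,\ h\in V',\ hl\in V''\}\subseteq G^2\times_{v_2,r}G.
\]
So Lemma~\ref{lem:integral} applies. By Theorem~\ref{the:automatic}, the $D$-valued form
\begin{equation}
\label{eq:Dform}
[\Phi\otimes\xi,\Psi\otimes\eta]\defeq\braket{\iota\xi}{L(\braket\Phi\Psi)\eta}
\end{equation}
is bounded in $(\Phi,\Psi)$ for fixed $\xi,\eta\in\F_0$.

Let $\mathcal M\defeq\Sect(Y,\E_2)$. For $c\in\Cc(V,\A)$, $a\in\Cc(V,\A\A^*)$ and $u\in\Sect$, define elements of $\mathcal M$ by
\[
(c\circ_su)(g,h)\defeq c(g)u(h),\qquad (a\circ_ru)(g,h)\defeq a(g)u(gh).
\]
The elements of each type span a dense subspace of $\mathcal M$. This follows from Lemma~\ref{lem:dense}, applied to the charts $V\times_{s,r}V'$ in the first case and to the charts $V\times_{r,r}V'$ in the second. The two formulas for $\mu_2$ in \eqref{eq:mu} give
\begin{align}
\braket{c_1\circ_su_1}{c_2\circ_su_2}&=u_1^**(\braket{c_1}{c_2}u_2),\label{eq:ss}\\
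\braket{a_1\circ_ru_1}{a_2\circ_ru_2}&=u_1^**(\braket{a_1}{a_2}u_2),\label{eq:rr}\\
\braket{a\circ_ru_1}{c\circ_su_2}&=u_1^**(a^\dagger c)*u_2.\label{eq:rs}
\end{align}
By \eqref{eq:ss} and \eqref{eq:rr}, the assignments
\[
\tau_s\bigl((c\circ_su)\otimes\xi\bigr)\defeq c\otimes L(u)\xi,\qquad
\tau_r\bigl((a\circ_ru)\otimes\xi\bigr)\defeq a\otimes L(u)\xi
\]
carry the form \eqref{eq:Dform} to the inner products of $\F_s(V)$ and $\F_r(V)$. So they are well defined on the linear spans. If $\Phi_n\to\Phi$ with $\Phi_n$ in the relevant span, then the images of $\Phi_n\otimes\xi$ form a Cauchy sequence because the form is bounded. Thus $\tau_s$ and $\tau_r$ extend to $\mathcal M\odot\F_0$ and still preserve the form. Both have dense range. Hence there is a unique unitary
\[
U_V\colon\F_s(V)\to\F_r(V)\qquad\text{with}\qquad U_V\tau_s=\tau_r.
\]
It intertwines the actions of $\Co(V,\A\A^*)$ because $\tau_s$ and $\tau_r$ are equivariant for pointwise multiplication on $\mathcal M$. Equation~\eqref{eq:rs} says that
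\begin{equation}
\label{eq:coefficient}
T_a^*U_VT_c\,L(u)\eta=L\bigl((a^\dagger c)*u\bigr)\eta.
\end{equation}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}.\ref{en:dis} and \ref{en:bij}]
The right hand side of \eqref{eq:coefficient} does not involve $V$. So Condition~\ref{en:overlap} in Definition~\ref{def:rep} holds. Proposition~\ref{pro:glue} gives a linear map $L'\colon\Sect\to\Bound(\F)$, and $L'(f)L(u)\eta=L(f*u)\eta$ by \eqref{eq:coefficient}. Therefore,
\begin{align*}
\braket{L'(f_2)L(u_2)\xi}{L'(f_1)L(u_1)\eta}
&=\braket{\iota\xi}{L(u_2^**f_2^**f_1*u_1)\eta}\\
&=\braket{L(u_2)\xi}{L'(f_2^**f_1)L(u_1)\eta}.
\end{align*}
So $L'$ satisfies \eqref{eq:mult}, and $(\varphi,U)$ is a representation by Proposition~\ref{pro:cocycle}. In particular, $L'$ preserves adjoints. Then
\[
\braket{L'(f)\iota\xi}{L(u)\eta}=\braket{\iota\xi}{L(f^**u)\eta}=\braket{L(f)\xi}{L(u)\eta},
\]
so that $L'(f)\iota\xi=L(f)\xi$. This equation determines $L'$. Any representation is determined by its integrated form $L'$: the equation $\varphi(b)L'(f)=L'(bf)$, which follows from \eqref{eq:L}, determines $\varphi$, and \eqref{eq:L} then determines each $U_V$. This proves \ref{en:dis}.

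A nondegenerate \Star homomorphism $\Sect\to\Bound(\F)$ is a pre-representation with $\F_0=\F$. So it is an integrated form, and it extends to $\Cst(G,\A)$ by \ref{en:int}. This gives the bijections in \ref{en:bij}.

An isometry $J\colon\F\to\tilde\F$ intertwines $(\varphi,U)$ and $(\tilde\varphi,\tilde U)$ if it intertwines $\varphi$ and $\tilde\varphi$ and satisfies $(1\otimes J)U_V=\tilde U_V(1\otimes J)$ for all $V$. Either kind of intertwiner intertwines $\varphi$ and $\tilde\varphi$. Given this, \eqref{eq:L} implies
\[
T_a^*\bigl((1\otimes J)U_V-\tilde U_V(1\otimes J)\bigr)T_c=JL(a^\dagger c)-\tilde L(a^\dagger c)J
\]
for the integrated forms $L$ and $\tilde L$. So the two kinds of intertwiners coincide. Equation~\eqref{eq:L} also shows that $(\varphi\otimes1,U\otimes1)$ integrates to $L\otimes1$. Finally, uniqueness follows from the Yoneda Lemma, applied to the category of $\Cst$-algebras with nondegenerate homomorphisms into multiplier algebras.
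\end{proof}

\begin{corollary}
\label{cor:algebraic}
Every $\Cst$-seminorm on $\Sect$ is dominated by the $I$-norm. If $\pi$ is a \Star representation of $\Sect$ by linear operators on a pre-Hilbert space, then each $\pi(f)$ is bounded, with $\norm{\pi(f)}\le\norm f_{\Cst(G,\A)}$.
\end{corollary}

\begin{proof}
Let $\F_0$ be the pre-Hilbert space, let $\F$ be the closed span of $\pi(\Sect)\F_0$ in its completion, and let $\iota\colon\F_0\to\F$ be the orthogonal projection. This is a pre-representation. So Theorem~\ref{the:main} gives $\norm{\pi(f)\xi}\le\norm f_{\Cst(G,\A)}\norm{\iota\xi}$. Any $\Cst$-seminorm comes from a \Star representation on a Hilbert space.
\end{proof}

\section{Hereditary Fell subbundles}
\label{sec:hereditary}

Let $\B$ be a Fell bundle over $G$. A subfield $\A\subseteq\B$ is a \emph{hereditary Fell subbundle} if it is closed under multiplication and involution and $\A_g\B_h\A_l\subseteq\A_{ghl}$ for all composable $g,h,l$.

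\begin{theorem}
For a hereditary Fell subbundle $\A\subseteq\B$, the canonical map $\Cst(G,\A)\to\Cst(G,\B)$ is an isomorphism onto a hereditary $\Cst$-subalgebra.
\end{theorem}

\begin{proof}
The range is hereditary because $\Sect(G,\A)*\Sect(G,\B)*\Sect(G,\A)\subseteq\Sect(G,\A)$. Let $L$ be a nondegenerate representation of $\Cst(G,\A)$ on a Hilbert space $\Hils$. We must show that $\norm{L(f)}\le\norm f_{\Cst(G,\B)}$ for $f\in\Sect(G,\A)$.

The spaces $\mathcal N_g\defeq\B_g\FU_{s(g)}$ form a subfield of $\B$. The space $N\defeq\Sect(G,\mathcal N)$ is a left ideal in $\Sect(G,\B)$ with $N^**N\subseteq\Sect(G,\A)\subseteq N$. Define a form on $N\odot\Hils$ by
\[
(u\otimes\xi,v\otimes\eta)\defeq\braket\xi{L(u^**v)\eta}.
\]
Assume for a moment that it is positive. Then left convolution is a \Star representation of $\Sect(G,\B)$ on the associated pre-Hilbert space. By Corollary~\ref{cor:algebraic}, it is bounded by the norm of $\Cst(G,\B)$. On the subspace $\Sect(G,\A)\odot\Hils$, the action of $\Sect(G,\A)$ is equivalent to $L$ through $u\otimes\xi\mapsto L(u)\xi$. This gives the desired estimate.

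To prove positivity, let $\zeta=\sum_iu_i\otimes\xi_i$ with $u_i\in\Cc(V_i,\mathcal N)$ for charts $V_i$. For a chart $V$ and $w\in\Cc(V,\mathcal N)$, let $b_w\defeq\alpha(ww^\dagger)\in\Co(X,\B|_X)$. We first show that $(\zeta,b_w\zeta)\ge0$.

Consider the form \eqref{eq:Dform} for the chart $V^{-1}$, with $Y=d_2^{-1}(V^{-1})$ and $\F_0=\Hils$. The sections $(g,h)\mapsto\psi(g)u(gh)$ with scalar $\psi\in\Cc(V^{-1})$ and $u\in\Sect(G,\A)$ span a dense subspace of $\Sect(Y,d_1^*\A)$. On their span, the computation in \eqref{eq:rr} identifies the form with the inner product of $\Lt^2(V^{-1},\C,r,\alpha)\otimes_{\Co(X)}\Hils$. So it is positive on all of $\Sect(Y,d_1^*\A)\odot\Hils$. The sections $\Phi_i(g,h)\defeq w(g^{-1})^*u_i(h)$ take values in $\A$ because $\A$ is hereditary. They satisfy $\braket{\Phi_i}{\Phi_j}=u_i^**(b_wu_j)$. Hence
\[
(\zeta,b_w\zeta)=\sum_{i,j}[\Phi_i\otimes\xi_i,\Phi_j\otimes\xi_j]\ge0.
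\]

Now let $b\defeq\sum_ib_{u_i}$ and $e_n\defeq b(b+1/n)^{-1}$. Then $e_n$ is the sum of the elements $b_w$ for $w=(b+1/n)^{-1/2}u_i$. So $(\zeta,e_n\zeta)\ge0$, and it remains to show that $e_nu_i\to u_i$ uniformly. The functions $\abs{(1-e_n)u_i}$ on $V_i$ are upper semicontinuous, compactly supported and decreasing in $n$. By Dini's Theorem, pointwise convergence suffices. Fix $g\in G^x$ and $\varepsilon>0$. The function $t\defeq u_iu_i^\dagger$ is norm continuous on $G^x$. So $t(g)\le t+\varepsilon$ on a compact neighbourhood $O\subseteq G^x$ of $g$. Integration over $O$ gives $t(g)\le\varepsilon+b(x)/\alpha^x(O)$. Since $(1-e_n)^2b\to0$, it follows that $\limsup\norm{(1-e_n(x))u_i(g)}^2\le\varepsilon$.
\end{proof}

\section{Representations on separable Hilbert spaces}
\label{sec:Renault}

Now assume that $G$ is second countable and that $A$ is separable. (The corresponding theorem in \cite[Section~9.2]{BHM2} is stated for separable fibres $\FU_x$. Its proof uses the separability of $A$, which is stronger, as the $\mathrm C([0,1])$-algebra $c_0([0,1])$ shows.) For a chart $V$, the space $\Co(V,\A)$ is a Hilbert bimodule between separable $\Cst$-algebras and hence separable. So there is a countable set $\mathfrak D$ of compactly supported sections on charts that spans a dense subspace of $\Sect$ and whose values are dense in each fibre.

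A finite Borel measure $\nu$ on $X$ is \emph{quasi-invariant} if $\nu\circ\alpha$ and $\nu\circ\tilde\alpha$ are equivalent. Then let $\Delta\defeq\mathrm d(\nu\circ\alpha)/\mathrm d(\nu\circ\tilde\alpha)$. Equation~\eqref{eq:mu} gives
\begin{equation}
\label{eq:Delta}
\nu\circ\mu_0=\Delta(g)\,\nu\circ\mu_1,\qquad
\nu\circ\mu_1=\Delta(h)\,\nu\circ\mu_2,\qquad
\nu\circ\mu_0=\Delta(gh)\,\nu\circ\mu_2.
\end{equation}
So these three measures are equivalent, and $\Delta(gh)=\Delta(g)\Delta(h)$ almost everywhere.

\begin{definition}
Let $\Hils$ be a Borel field of separable Hilbert spaces over $X$, possibly with zero fibres. A \emph{Borel family} on $\Hils$ consists of linear contractions $S_g\colon\A_g\to\Bound(\Hils_{s(g)},\Hils_{r(g)})$ for all $g\in G$, such that $g\mapsto S_g(f(g))$ is Borel for each $f\in\Sect$. It is a \emph{Borel representation} if $S_g(a)S_h(b)=S_{gh}(ab)$ and $S_g(a)^*=S_{g^{-1}}(a^*)$ hold without exception and $S_x$ is nondegenerate for all $x\in X$.
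\end{definition}

Given a quasi-invariant measure $\nu$, a Borel family defines operators on $\Lt^2(X,\Hils,\nu)$ by
\[
(L_S(f)\xi)(x)\defeq\int S_g(f(g))\,\xi(s(g))\,\Delta(g)^{-1/2}\dd\alpha^x(g).
\]
The Cauchy--Schwarz inequality gives $\norm{L_S(f)}\le\norm f_I$.

\begin{theorem}
\label{the:Renault}
Let $G$ be second countable and let $A$ be separable.
\begin{enumerate}
\item\label{en:R1} If $\nu$ is quasi-invariant and $S$ is a Borel representation, then $L_S$ is a nondegenerate \Star representation of $\Sect$. Every nondegenerate \Star representation of $\Sect$ on a separable Hilbert space is unitarily equivalent to one of this form.
\item\label{en:R2} Let $\nu$ be quasi-invariant and let $S$ and $S'$ be Borel representations on $\Hils$ and $\Hils'$. The unitary intertwiners from $L_S$ to $L_{S'}$ are the direct integrals of Borel families of unitaries $T_x\colon\Hils_x\to\Hils'_x$, defined on an invariant conull Borel set $Y$, such that
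\begin{equation}
\label{eq:T}
T_{r(g)}S_g(a)=S'_g(a)T_{s(g)}\qquad\text{for all }a\in\A_g
\end{equation}
holds for all $g\in G|_Y$.
\item\label{en:R3} Two such families define the same intertwiner if and only if they agree on an invariant conull set.
\end{enumerate}
\end{theorem}

We use two standard facts about direct integrals (see \cite[Part~II]{DixvN}, \cite[Chapter~8]{DixC} and \cite[Section~9.3]{BHM2}). First, let $\varphi$ be a nondegenerate representation of $A$ on a separable Hilbert space, such that the spectral measure of $\Co(X)$ is absolutely continuous with respect to $\nu$. Then $\varphi$ is the direct integral over $\nu$ of a Borel family of nondegenerate representations $\varphi_x$ of $\FU_x$. Secondly, a contraction between two direct integrals over the same second countable, locally compact Hausdorff space and measure that commutes with all $\Co$-functions is the direct integral of contractions. These are unique almost everywhere, and they are unitary almost everywhere if and only if their direct integral is unitary.

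For a Borel set $Z\subseteq X$, let $Z^\flat$ be the set of $x\in X$ with $s(g)\in Z$ for $\alpha^x$-almost all $g$. This is an invariant Borel set. If $\nu$ is quasi-invariant and $Z$ is conull, then $Z^\flat$ is conull. For $x\in Z^\flat$, the arrows with source in $Z$ are dense in $G^x$.

\begin{lemma}
\label{lem:total}
Let $S$ be a Borel representation and let $\Omega\subseteq G^x$ be dense. Then the ranges of $S_g(a)$ for $g\in\Omega$, $a\in\A_g$ span a dense subspace of $\Hils_x$.
\end{lemma}

\begin{proof}
Let $f\in\Sect$. If $g\to x$ in $\Omega$, then $S_g(f(g))S_g(f(g))^*=S_x(f(g)f(g)^*)$ converges in norm to $S_x(f(x)f(x)^*)$. Now use that $S_x$ is nondegenerate.
\end{proof}

\begin{lemma}
\label{lem:ae}
Let $\nu$ be quasi-invariant and let $S$ and $S'$ be Borel families.
\begin{enumerate}
\item The direct integral of a bounded Borel family $(T_x)$ intertwines $L_S$ and $L_{S'}$ if and only if \eqref{eq:T} holds for almost all $g$.
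\item A vector $\eta$ is orthogonal to the ranges of all $L_S(f)$ if and only if $S_g(\A_g)^*\eta(r(g))=0$ for almost all $g$.
\item The map $L_S$ satisfies \eqref{eq:mult} if and only if, for $\nu\circ\mu_0$-almost all $(g,k)$,
\begin{equation}
\label{eq:ae}
S_g(a)^*S_k(b)=S_{g^{-1}k}(a^*b)\qquad\text{for all }a\in\A_g,\ b\in\A_k.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the third claim. The number $\braket{L_S(f_1)\xi}{L_S(f_2)\eta}$ is the absolutely convergent integral
\[
\int\braket[\big]{\xi(s(g))}{S_g(f_1(g))^*S_k(f_2(k))\,\eta(s(k))}\,\Delta(g)^{-1/2}\Delta(k)^{-1/2}\dd(\nu\circ\mu_0).
\]
By \eqref{eq:star} and \eqref{eq:Delta}, $\braket\xi{L_S(f_1^**f_2)\eta}$ is the same integral with the operator $S_{g^{-1}k}(f_1(g)^*f_2(k))$ in the middle. So \eqref{eq:ae} implies \eqref{eq:mult}. Conversely, assume \eqref{eq:mult} and take $f_i\in\mathfrak D$. Multiplying $f_1$ and $f_2$ by arbitrary scalar functions on their charts shows that the two integrands agree almost everywhere. Now let $f_1,f_2$ run through $\mathfrak D$, and let $\xi,\eta$ run through a countable, fibrewise total family of bounded Borel sections. The first two claims follow in the same way from the single integral that defines $L_S$.
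\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:Renault}}.\ref{en:R1}]
If $S$ is a Borel representation, then $L_S$ is nondegenerate and satisfies \eqref{eq:mult} by the two lemmas. So it is a \Star representation. Conversely, let $L$ be a nondegenerate \Star representation on a separable Hilbert space $\F$. Theorem~\ref{the:main} gives $(\varphi,U)$ for a countable cover $\V$. We proceed in three steps.

\emph{A quasi-invariant measure.} Let $P$ be the spectral measure of $\Co(X)$ on $\F$, and let $\nu_0$ be a finite measure with the same null sets. Let $\nu$ be its saturation in the sense of \cite{Ren80}, that is, the image under $s$ of a finite measure equivalent to $\nu_0\circ\alpha$. A Borel set $N\subseteq G$ is $\nu\circ\alpha$-null if and only if $\{(g,k):g^{-1}k\in N\}$ is $\nu_0\circ\mu_0$-null. Exchanging $g$ and $k$ shows that $\nu$ is quasi-invariant.

We claim that $\nu(E)=0$ implies $P(E)=0$. The spectral measure of $\Co(V)$ on $\F_r(V)$ is absolutely continuous with respect to $\nu_0\circ\alpha$. So it vanishes on $V\cap s^{-1}(E)$. Because of $U_V$, the same holds on $\F_s(V)$. There the spectral projection of this set is $1\otimes P(E)$. Thus $\varphi(\braket c{c'})P(E)=0$ for all $c,c'\in\Cc(V,\A)$ and $V\in\V$. Now Lemma~\ref{lem:full} proves the claim. We may therefore assume that $\F=\Lt^2(X,\Hils,\nu)$ and that $\varphi$ is the direct integral of representations $\varphi_x$.

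\emph{A Borel family.} The space $\F_s(V)$ is the direct integral over $V$ of the spaces $\A_g\otimes_{\varphi_{s(g)}}\Hils_{s(g)}$ with respect to $\nu\circ\tilde\alpha$. The space $\F_r(V)$ embeds into $\Lt^2(V,r^*\Hils,\nu\circ\alpha)$ by mapping $a\otimes\xi$ to $g\mapsto\varphi_{r(g)}(a(g))\xi(r(g))$. Since $U_V$ commutes with $\Co(V)$,
\[
(U_V\zeta)(g)=\Delta(g)^{-1/2}U_g\zeta(g)
\]
for a Borel family of contractions $U_g\colon\A_g\otimes\Hils_{s(g)}\to\Hils_{r(g)}$. The families for different charts agree almost everywhere on overlaps. So we may choose one family on all of $G$. Let $S_g(a)\xi\defeq U_g(a\otimes\xi)$. Since $U_V$ commutes with $\Co(V,\A\A^*)$, Equation~\eqref{eq:L} becomes $L=L_S$. By Lemma~\ref{lem:ae}, there is a conull Borel set $Z\subseteq X$ such that, for each $x\in Z$, \eqref{eq:ae} holds almost everywhere on $G^x\times G^x$.

\emph{Removing the null sets.} We rebuild the fibres from a kernel, in the spirit of Renault's proof (see \cite[Appendix~B]{MW1}). Choose Borel sections $\xi_n$ of $\Hils$ of norm at most $1$ that are total in each fibre. Let $M_x$ be the space of finite sequences $\zeta=(\zeta_n)$ in $\Cc(G^x,\A)$, with the norm $\norm\zeta_1\defeq\sum_n\int\abs{\zeta_n}\dd\alpha^x$. For every $x\in X$, define
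\begin{align*}
B_x(\zeta,\zeta')&\defeq\sum_{m,n}\iint\braket[\big]{\xi_m(s(g))}{S_{g^{-1}k}(\zeta_m(g)^*\zeta'_n(k))\,\xi_n(s(k))}\dd\alpha^x(g)\dd\alpha^x(k),\\
R_x\zeta&\defeq\sum_n\int S_g(\zeta_n(g))\,\xi_n(s(g))\dd\alpha^x(g)\in\Hils_x.
\end{align*}
Then $\abs{B_x(\zeta,\zeta')}\le\norm\zeta_1\norm{\zeta'}_1$. An element $a\in\A_l$ maps $M_{s(l)}$ to $M_{r(l)}$ by $(a\zeta)(g)\defeq a\cdot\zeta(l^{-1}g)$. Left invariance of $\alpha$ gives
\begin{equation}
\label{eq:B}
B_{r(l)}(a\zeta,\zeta')=B_{s(l)}(\zeta,a^*\zeta')\qquad\text{for every }l\in G.
\end{equation}
If $x\in Z$, then $B_x(\zeta,\zeta')=\braket{R_x\zeta}{R_x\zeta'}$, so $B_x$ is positive.

We claim that $B_x$ is positive for all $x\in Z^\flat$. Let $f\in\Sect$ and let $l\in G^x$ have its source in $Z$. Put $a\defeq f(l)$ and $b\defeq(a^*a)^{1/2}$. By \eqref{eq:B},
\[
B_x(aa^*\zeta,aa^*\zeta)=B_{s(l)}(ba^*\zeta,ba^*\zeta)\ge0.
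\]
We may let $l$ tend to $x$. This gives $B_x(e\zeta,e\zeta)\ge0$ for $e=f(x)f(x)^*$, hence for all positive $e\in\FU_x$. Letting $e$ run through an approximate unit proves the claim.

For $x\in Z^\flat$, let $\Hils'_x$ be the Hausdorff completion of $(M_x,B_x)$. Otherwise, let $\Hils'_x\defeq0$. The restrictions of finite sequences in $\mathfrak D$ to the fibres $G^x$ give a countable family of sections that is total in each fibre and has Borel inner products. So $\Hils'$ is a Borel field. Put $S'_l(a)\zeta\defeq a\zeta$ for $l\in G|_{Z^\flat}$, and $S'_l\defeq0$ for all other arrows. Equation~\eqref{eq:B}, applied to $a$ and to $(\norm a^2-a^*a)^{1/2}$, gives $\norm{S'_l(a)}\le\norm a$. The matrix coefficients of $S'$ are fibre integrals of Borel functions, hence Borel. Since $Z^\flat$ is invariant, $S'$ is a Borel representation.

The maps $R_x$ for $x\in Z\cap Z^\flat$ induce a Borel family of isometries $\Hils'_x\to\Hils_x$. Let $\eta\in\F$ be almost everywhere orthogonal to their ranges. Then $S_g(\A_g)^*\eta(r(g))=0$ for almost all $g$, by the argument in Lemma~\ref{lem:ae}. Since $L_S$ is nondegenerate, $\eta=0$. So $R_x$ is unitary almost everywhere. Finally, integrating \eqref{eq:ae} over $k$ gives $S_g(a)^*R_{r(g)}=R_{s(g)}S'_g(a)^*$ for almost all $g$ and all $a\in\A_g$. By Lemma~\ref{lem:ae}, $L_{S'}$ is unitarily equivalent to $L_S=L$.
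\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:Renault}}.\ref{en:R2} and \ref{en:R3}]
Any family as in \ref{en:R2} defines an intertwiner. Conversely, a unitary intertwiner commutes with $\Co(X)$. So it is the direct integral of a Borel family of contractions $T_x$. By Lemma~\ref{lem:ae}, there is a conull Borel set $Z$ such that, for $x\in Z$, $T_x$ is unitary and \eqref{eq:T} holds for $\alpha^x$-almost all $g$. Let $h\in G|_Z$ and $a\in\A_h$. For almost all $l\in G^{s(h)}$, both $l$ and $hl$ satisfy \eqref{eq:T}. Then, for $b\in\A_l$,
\[
T_{r(h)}S_h(a)S_l(b)=S'_{hl}(ab)T_{s(l)}=S'_h(a)T_{s(h)}S_l(b).
\]
By Lemma~\ref{lem:total}, \eqref{eq:T} holds for $h$. So it holds on all of $G|_Z$.

For $x\in Y\defeq Z^\flat$, define
\[
\tilde T_xS_g(a)\xi\defeq S'_g(a)T_{s(g)}\xi\qquad\text{for }g\in G^x,\ s(g)\in Z,\ a\in\A_g,\ \xi\in\Hils_{s(g)}.
\]
This preserves inner products because \eqref{eq:T} holds for $g^{-1}k$ whenever $g,k\in G^x$ have their sources in $Z$. By Lemma~\ref{lem:total}, it defines a unitary $\tilde T_x$. This is equal to $T_x$ on $Z\cap Y$, and it satisfies \eqref{eq:T} on $G|_Y$ by construction. It maps the Borel sections $x\mapsto\int S_g(f(g))\xi_n(s(g))\dd\alpha^x(g)$ to Borel sections, where $f\in\mathfrak D$ and $(\xi_n)$ is as above. These sections are total in each fibre by Lemma~\ref{lem:total}. So $\tilde T$ is Borel, which proves \ref{en:R2}.

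If two families as in \ref{en:R2} agree on a conull Borel set $Z$, then they agree on $Z^\flat$ by \eqref{eq:T} and Lemma~\ref{lem:total}. This proves \ref{en:R3}.
\end{proof}

\begin{remark}
The common measure in \ref{en:R2} is no restriction. Given quasi-invariant measures $\nu_1$ and $\nu_2$, let $\nu\defeq\nu_1+\nu_2$ and $p_j\defeq\mathrm d\nu_j/\mathrm d\nu$. The set $\{p_j>0\}$ differs from the invariant set $\{p_j>0\}^\flat$ by a $\nu$-null set. Replace the fibres of the $j$th representation by $0$ outside this invariant set. Then multiplication by $p_j^{1/2}$ identifies its integrated forms for $\nu_j$ and $\nu$.
\end{remark}

\begin{remark}
In \cite[Section~9]{BHM2}, almost all fibres are required to be nonzero, and the measure is only quasi-invariant relative to the representation: $\nu\circ\alpha$ and $\nu\circ\tilde\alpha$ are equivalent on $\{g:S_g\ne0\}$. We recover that form of the theorem by restricting $\nu$ to $\{x:\Hils_x\ne0\}$. It is asked there whether the conull sets for intertwiners can be made invariant for unsaturated bundles. Theorem~\ref{the:Renault} shows that they can if quasi-invariant measures are used.

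For measures that are only relatively quasi-invariant, the answer is negative. Let $G$ be the pair groupoid on $\{1,2\}$, let $\A_g=\C$ for units and $\A_g=0$ otherwise, and let $\nu$ be the point mass at $1$. The representations with the fibres $(\C,\C)$ and $(\C,\C^2)$ have equivalent integrated forms. The only invariant conull set is $\{1,2\}$, and there is no unitary between the fibres at $2$.
\end{remark}

\end{document}
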